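# The Degree Threshold for Kempe Reachability Is $k+(1+o(1))\sqrt k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Kempe change* swaps two colors on a component of the subgraph that they induce in a proper coloring. *Kempe Reachability* is the problem of deciding whether one given proper $k$-coloring can be turned into another by such changes. For $k\ge4$, the answer is known to be always yes when the maximum degree is at most $k$, and the problem is known to be PSPACE-complete for maximum degree $2k-2$. We show that the transition takes place at maximum degree $k+(1+o(1))\sqrt k$. For every $\varepsilon>0$ and all large $k$, two $k$-colorings of a graph of maximum degree at most $k+(1-\varepsilon)\sqrt k$ are connected by Kempe changes if and only if their restrictions to every ball of radius two are. For fixed $k$, this gives a linear-time algorithm. In contrast, for every $k\ge3$, the problem is PSPACE-complete on graphs of maximum degree at most $k-1+\lceil\sqrt k\,\rceil$. These results are a reconfiguration counterpart of the Molloy–Reed threshold for $k$-colorability.

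## 1 Introduction

Two proper $k$-colorings of a graph are *Kempe equivalent* if a sequence of Kempe changes leads from one to the other. For fixed $k$, Kempe Reachability asks whether two given colorings are Kempe equivalent. Bonamy et al. [4] proved that it is PSPACE-complete for every $k\ge3$.

A basic question is how large the maximum degree $\Delta$ must be, relative to $k$, before this hardness appears. For $\Delta<k$, all $k$-colorings are equivalent by a theorem of Las Vergnas and Meyniel [11]. The case $\Delta=k$ was the subject of a conjecture of Mohar [12]. It was settled by Feghali, Johnson, and Paulusma [8] for $k=3$ and by Bonamy, Bousquet, Feghali, and Johnson [3] for $k\ge4$: the triangular prism is the only connected graph with inequivalent colorings. On the other side, Hoang [10] recently proved PSPACE-completeness for $\Delta=2k-2$, even on claw-free graphs, and left the bounds $k+1\le\Delta\le2k-3$ open for that class.

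For the existence of a coloring, the corresponding question has a well-known answer. Emden-Weinert, Hougardy, and Kreuter [6] showed that $k$-colorability is NP-complete when $k\geq3$ and $\Delta\ge k-1+\sqrt k$. Molloy and Reed [13] showed that, for large $k$, it is solvable in linear time for all smaller $\Delta$. We prove that Kempe Reachability has asymptotically the same threshold.

**Theorem 1.1.**

(a) *For every $\varepsilon>0$, there is an integer $k_0$ such that the following holds for $k\ge k_0$. Let $G$ have maximum degree at most $k+(1-\varepsilon)\sqrt k$. Two proper $k$-colorings of $G$ are Kempe equivalent if and only if, for every vertex $v$, their restrictions are Kempe equivalent in the subgraph induced by the vertices at distance at most two from $v$. In particular, for fixed $k\ge k_0$, Kempe Reachability is solvable in linear time on these graphs.*

(b) *For every fixed $k\ge3$, Kempe Reachability with $k$ colors is PSPACE-complete on graphs of maximum degree at most $k-1+\lceil\sqrt k\,\rceil$.*

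The local condition in (a) cannot be omitted. The join of the triangular prism with $K_{k-3}$ has maximum degree at most $k+2$ and has inequivalent $k$-colorings. For large $k$, part (a) settles the lowest $(1-o(1))\sqrt k$ degree bounds in Hoang's question. Part (b) gives hardness with four colors and maximum degree five, although its instances contain claws.

We now outline the proof. Part (b) is a short application of the degree-lowering gadget of [6]. Part (a) is the main work. Its difficulty is that the given colorings are arbitrary. They need not have any of the slack of the random colorings used in [13].

In Section 2, we introduce *clique systems*, which consist of disjoint cliques as large as the palette, together with locally sparse vertices. In Section 3, we apply the local lemma inside a Kempe class. This gives a coloring in which vertices that can be recolored rarely obstruct other vertices. A counting argument then shows that the remaining vertices cannot keep one another stuck. In Section 4, we use this freedom to prescribe color classes one at a time, and we prove that all colorings of a suitable clique system are equivalent.

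In Section 5, we pass from a graph to a clique system by contracting the color classes inside its dense pieces. After some preparation, such a class has at most about $\Delta-k$ vertices, and all but boundedly many of them have at most about $\Delta-k$ neighbors outside the piece. The counting argument needs the product of these numbers to stay below $k$, which explains the threshold. Section 6 completes the proof.

Several ingredients come from earlier work. The division into dense and sparse parts follows Reed [14], and Molloy and Reed [13] also force distinct colors on vertices with many neighbors in a common clique. Identifying vertices to create degeneracy is used in [3, 8]. Our use of the local lemma is close to the framework of flaws of Achlioptas and Iliopoulos [1]. The repeated halving in Section 4.3 follows Alon [2], and a related reconfiguration problem for independent transversals was studied by Buys, Kang, and Ozeki [5].

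## 2 Preliminaries

We recall two facts about Kempe changes in Section 2.1, collect our probabilistic tools in Section 2.2, and define clique systems in Section 2.3.

### 2.1 Colorings and Kempe Changes

Graphs are finite and simple, and all colorings are proper. A *Kempe chain* is the vertex set of a component induced by two colors. We write $\alpha\sim\beta$ for Kempe equivalence. Recoloring one vertex is a Kempe change. More generally, any recoloring of two color classes with their own two colors is a sequence of Kempe changes. We write $e(x,K)$ for the number of neighbors of $x$ in a set $K$.

**Lemma 2.1.**

(a) *If $\phi\colon G\to H$ is a homomorphism and $\alpha\sim\beta$ in $H$, then $\alpha\circ\phi\sim\beta\circ\phi$ in $G$. In particular, equivalence passes to subgraphs.*

(b) (Las Vergnas and Meyniel [11]) *If $v$ has degree less than $k$, then two $k$-colorings of $G$ are equivalent whenever their restrictions to $G-v$ are.*

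*Proof.* For (a), the preimage of a Kempe chain is a union of Kempe chains. For (b), a change of colors $a,b$ in $G-v$ extends to $G$ unless $v$ has one of these colors and two of its neighbors have the other. In that case, we can first give $v$ a third color. At the end, we recolor $v$ if necessary. ∎

### 2.2 Transversals and the Local Lemma

We use the following bound on the strong chromatic number.

**Proposition 2.2** (Haxell [9]). *Let a graph of maximum degree at most $h\geq1$ have its vertices partitioned into parts of the same size $s\ge3h$. Then its vertices can be partitioned into $s$ independent sets, each meeting every part exactly once.*

In particular, disjoint sets of size at least $3h$ have an independent set of representatives.

We also use the lopsided local lemma [7]. Suppose that every event $A$ in a finite family has at most $h$ designated neighbors, and has probability at most $p$ conditioned on the non-occurrence of any set of other events that are not its neighbors. If $ep(h+1)\le1$, then with positive probability no event occurs. In our applications, $h$ is polynomial in a parameter $q$ and $p$ is *negligible*, that is, eventually smaller than every fixed power of $1/q$.

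The next lemma applies this to an arbitrary set $\mathcal C$ of colorings. A *flaw* is a subset of $\mathcal C$ together with a vertex called its *center*. Throughout the paper, $j=\lceil\log^2q\rceil$.

**Lemma 2.3.** *Let $q$ be large, and let $\mathcal C$ be a nonempty set of $q$-colorings of a graph of maximum degree at most $q^2$. Suppose that each vertex is the center of at most $q^2$ flaws, and that every flaw has the following properties.*

(a) *Membership in the flaw depends only on the colors within distance $10$ of its center.*

(b) *From each coloring in the flaw, there is a random process of $j$ steps in $\mathcal C$ that changes only these colors.*

(c) *There is a function $\pi\colon\mathcal C^2\to[0,\infty)$ with $\sum_\tau\pi(\tau,\tau')\le1/2$ for every $\tau'$, such that, whatever the start and the history, a step from $\tau$ leads to $\tau'$ with probability at most $\pi(\tau,\tau')$.*

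*Then some coloring in $\mathcal C$ lies in no flaw.*

*Proof.* We show that each flaw is rare, even when the distant colors are given. Fix a flaw $A$ and the colors at distance more than $10$ from its center. Let $\mathcal C'$ consist of the colorings in $\mathcal C$ with these colors. Summing the probabilities of all trajectories that start in $A\cap\mathcal C'$ gives
$$|A\cap\mathcal C'|\le\sum_{\tau_0,\dots,\tau_j\in\mathcal C'}\ \prod_{i=1}^j\pi(\tau_{i-1},\tau_i)\le2^{-j}|\mathcal C'|.$$
Under the uniform measure on $\mathcal C$, the flaw $A$ therefore has probability at most $2^{-j}$, conditioned on the absence of any flaws centered at distance more than $20$ from its center. There are polynomially many other flaws, so the local lemma applies. ∎

We call $\sum_\tau\pi(\tau,\tau')$ the *load* at $\tau'$.

### 2.3 Clique Systems

Fix constants $0<\gamma<1/10$ and $\Lambda\ge1$. Until the end of Section 4, the palette has $q$ colors, $q$ is large in terms of these constants, and asymptotic notation may depend on them. Put
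$$d=q^{0.8},\qquad B=q^{0.95}.$$

**Definition 2.4.** A *$(q,\gamma,\Lambda)$-system* is a graph $H$ whose vertex set is partitioned into cliques of order $q$, called *blocks*, and a set of *soft* vertices, such that:

- (S1) at most $\Lambda dq$ edges leave each block;
- (S2) each soft vertex has degree at most $q+\sqrt q$ and has at most $(1-\gamma)q$ neighbors in each block;
- (S3) the soft neighbors of each soft vertex span at most $(q^2-dq)/2$ edges.

An *outside neighbor* of a block vertex $x$ is a neighbor outside its block. The *weight* $\operatorname{wt}(x)$ is the number of outside neighbors, and the weight of a set is the sum of the weights of its vertices. We call $x$ *light* if $\operatorname{wt}(x)\le(1-\gamma)q$, and *plain* if $\operatorname{wt}(x)\le d\log\log q$. By (S1), all but $o(q)$ vertices of each block are plain. The system is *light* if all its block vertices are light.

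A vertex outside a block $K$ is *big for $K$* if it has at least $B$ neighbors in $K$. Two vertices are *rivals* if they are big for the same block. Plain vertices have no rivals. A soft or light vertex has at most $(2q/B)(\Lambda dq/B)=O(q^{0.9})$ rivals.

In any coloring, all but at most $\Lambda dq$ of the two-element subsets of a block are Kempe chains. Indeed, an edge leaving the block prevents at most one such subset from being a chain.

## 3 Making the Vertices Movable

We now start from an arbitrary coloring of a system $H$ and find an equivalent one in which the vertices are easy to recolor. We describe the moves in Section 3.1, exclude six kinds of flaws in Section 3.2, and count the stuck vertices in Section 3.3.

### 3.1 Available Colors and Relocations

A set of at most $q^{0.75}$ colors is *locked*, and the other colors are *active*. The classes of the locked colors will not change. Put $\eta=\gamma/100$ and $D=\delta d$, where the small constant $\delta=\delta(\gamma)>0$ is chosen in Section 3.3.

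Given a coloring $\sigma$ and a soft vertex $v$, let $A(v)$ be the set of active colors absent from $N(v)$. These colors are *available* at $v$. We call $v$ *rich* if $|A(v)|\ge D$ and *poor* otherwise, and we call it *needy* if $|A(v)|\le2D$.

A neighbor of $v$ is *unique at $v$* if its color is active and appears only once in $N(v)$. At least $q-q^{0.75}-|A(v)|$ active colors appear in $N(v)$. Hence, by (S2),
$$|A(v)|\le2D+j\ \Longrightarrow\ \text{at most $5D$ neighbors are not unique at $v$.}\tag{1}$$

Let $x$ be a light vertex of a block $K$, with active color $a$. Let $y\ne x$ be a plain vertex of $K$ with an active color. The *blockers* of $y$ are its outside neighbors of color $a$. We call $y$ *usable for $x$* if it has at most $2j$ blockers, each of them soft with at least $D/2$ available colors. It is *open for $x$* if, in addition, its blockers are rich. The vertex $x$ is *mobile* if at least $\eta q$ vertices are open for it.

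**Definition 3.1.** Let $E$ be a set of colors with $|E|+\operatorname{wt}(x)\le(1-\gamma/2)q$. A pair $(y,y')$ is *admissible* if:

- $y$ is usable for $x$;
- $y'\in K\setminus\{x,y\}$ is plain and has an active color, and $\{y,y'\}$ is a Kempe chain;
- $\sigma(y')$ is not in $E$ and appears on no outside neighbor or rival of $x$.

A *relocation of $x$ avoiding $E$* uses an admissible pair as follows. It gives each blocker of $y$ an available color outside $\{a,\sigma(y),\sigma(y')\}$, swaps the colors of $y$ and $y'$, and then swaps the colors of $x$ and $y$.

The blockers are pairwise nonadjacent, so all these operations are Kempe changes. Afterward, $x,y,y'$ have colors $\sigma(y'),a,\sigma(y)$, respectively. No vertex outside $K$ acquires the new color of $x$.

Suppose that $y$ is restricted to a set of at least $\eta q/3$ usable vertices and that at most $\eta q$ vertices are forbidden as $y'$. There are still at least
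$$(\eta q/3)(\gamma q/4)-2\Lambda dq=\Omega(q^2)$$
admissible pairs. In particular, a mobile vertex can be relocated.

A *random relocation* chooses one of these pairs uniformly, and then chooses the new colors of the blockers uniformly and independently. An outcome with $s$ blockers has probability $O(q^{-2})(3/D)^s$. Given the resulting coloring, $x$, and $a$, the vertex $y$ is known, and the previous coloring is determined by $y'$ and the set of blockers. Thus, for fixed $x$ and $a$, random relocations contribute a load of at most
$$O(q^{-2})\cdot q\cdot\sum_{s\ge0}\frac{(d\log\log q)^s}{s!}\Big(\frac3D\Big)^s=q^{-1+o(1)}.\tag{2}$$

### 3.2 The Flaws

A *conflict* is a pair of rival block vertices with the same color. Consider all colorings that are equivalent to the given one and have the same locked classes. Let $\mathcal C$ consist of those with the fewest conflicts.

Kempe changes with active colors that involve only soft and plain vertices preserve $\mathcal C$. A relocation of $x$ creates no conflict and removes those containing $x$. Hence, relocations preserve $\mathcal C$, and
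$$\text{in a coloring of $\mathcal C$, no mobile vertex is in a conflict.}\tag{3}$$

We need two families of functions on the block vertices.

- For a block $K$, let $f_K(x)=e(x,K)$ if $x\notin K$ and $x$ is not big for $K$.
- For a block vertex $z$ and a light vertex $x$, let $f_z(x)=\sum e(z,K)$. The sum runs over the blocks $K$ containing neither $x$ nor $z$ for which $e(x,K)\ge\eta q$ and $z$ is not big.

All other values are zero. Every value is at most $B/\eta$. Writing $\|f\|$ for the sum of the values of $f$, we obtain from (S1) that
$$\|f_K\|\le\Lambda dq,\qquad\|f_z\|\le(\Lambda d/\eta)\operatorname{wt}(z).\tag{4}$$

For each active color $a$, we introduce the following flaws.

- **(F1)** A given plain vertex has more than $2j$ rich soft neighbors of color $a$.
- **(F2)** For a given function $f=f_K$ or $f=f_z$, the sum of $f$ over the mobile vertices of color $a$ is at least $t_f=q^{0.97}+q^{-0.9}\|f\|$.

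For each soft vertex $v$, there are four more flaws. Each of them includes the condition that $v$ is needy. A *$v$-pair* is an ordered pair $(u,u')$ of adjacent vertices such that $u$ is unique at $v$, $u'\notin N(v)\cup\{v\}$, and the color of $u'$ is active and appears in $N(v)$.

- **(F3)** At least $500D$ soft vertices $u$ are unique at $v$ and satisfy $|A(u)\setminus A(v)|\ge D/4$.
- **(F4)** At least $q^{1.7}$ $v$-pairs are Kempe chains consisting of two soft vertices or of two plain vertices of one block.
- **(F5)** At least $q^{1.7}$ $v$-pairs $(u,u')$ consist of soft vertices such that $u'$ is unique at $u$ and $|A(u')\cap A(u)\cap A(v)|\ge D/2$.
- **(F6)** At least $D$ mobile vertices are unique at $v$ and lie in blocks $K$ with $e(v,K)\le\eta q/2$.

**Lemma 3.2.** *Some coloring in $\mathcal C$ has none of these flaws.*

*Proof.* We verify the hypotheses of Lemma 2.3. Each flaw is centered at the vertex that names it, or at any vertex of $K$ for $f_K$. Condition (a) is immediate from the definitions. In the processes below, the *candidates* are the objects counted by the flaw in the starting coloring.

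**(F1).** Choose uniformly a candidate that has not been moved, and give it a random available color other than $a$. There are at least $j$ candidates, each with at least $D/2$ choices. The previous coloring is determined by the moved vertex. The load is at most $2d\log\log q/(jD)=o(1)$.

**(F2).** Choose a candidate $x$ that has not been moved, with probability proportional to $f(x)$, and relocate it at random with $E=\emptyset$. The remaining candidates have total value at least $t_f-jB/\eta\ge t_f/2$.

The candidates lie in distinct blocks. The earlier steps changed $O(j^2)$ vertices and gave color $a$ only to at most $j$ plain vertices. Therefore, all but $o(q)$ of the vertices initially open for $x$ remain usable. By (2), the load is at most $(2\|f\|/t_f)q^{-1+o(1)}=o(1)$.

In each of the last four processes, a step changes exactly one vertex $u$ of $N(v)$. This vertex is unique at $v$, has some color $a$, and receives a color already present in $N(v)$. Hence, $|A(v)|\le2D+j$ throughout. After a step, $u$ is not unique at $v$ and $a\in A(v)$. By (1), the resulting coloring leaves at most $5D$ choices for $u$ and at most $3D$ for $a$.

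Call a color *fresh* if its class has not changed during the process. Only $O(j^2)$ colors are not fresh.

**(F3).** Choose uniformly a candidate $u$ with a fresh color. Give it a random different fresh color from its initial set $A(u)\setminus A(v)$. There are at least $250D$ candidates, each with at least $D/8$ choices. The load is at most $15\cdot8/250<1/2$.

**(F4).** Swap the colors on a random candidate whose two colors are fresh. A candidate is determined by its ordered pair of colors, so at least $q^{1.7}/2$ remain. After the step, $u'$ is the only neighbor of $u$ with color $a$. The load is $O(D^2/q^{1.7})=o(1)$.

**(F5).** Choose a random candidate with two fresh colors, and a random fresh color $a'$ in its initial set $A(u')\cap A(u)\cap A(v)$. Give $u'$ the color $a'$, and then give $u$ the former color of $u'$. As in (F4), at least $q^{1.7}/2$ candidates remain, each with at least $D/4$ choices. After the step, $a'\in A(v)$, and $u'$ is the only neighbor of $u$ with color $a'$. The load is $O(D^3/(Dq^{1.7}))=o(1)$.

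**(F6).** Choose uniformly one of the at least $D/2$ candidates with a fresh color. Relocate it at random, avoiding $A(v)$, with $y,y'\notin N(v)$. Its initially open vertices remain usable, and at least $\eta q/2$ of them lie outside $N(v)$. No blocker lies in $N(v)$, since the candidate is unique at $v$. By (2), the load is at most $(2/D)\cdot15D^2\cdot q^{-1+o(1)}=o(1)$. ∎

### 3.3 Counting the Stuck Vertices

For a coloring, let $Z$ be the set of block vertices that have an active color and are not mobile. Let $Z_0$ be the set of light vertices in $Z$.

**Proposition 3.3.** *Every coloring of a system is equivalent to a coloring with the same locked classes in which*
$$\operatorname{wt}(Z)\ge(1-\gamma/2)q\,|Z_0|,$$
*and in which every soft vertex is rich if $Z=\emptyset$.*

*Proof.* We take the coloring $\sigma$ of Lemma 3.2. Let $U$ be its set of poor vertices, and put $W=\operatorname{wt}(Z)$. We first bound $|U|$ in terms of $W$, and then bound $|Z_0|$.

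**Step 1: a needy vertex $v$ has at most $6D$ block neighbors outside $Z$.**

Suppose that $e(v,K)>\eta q/2$ for some block $K$. By (1), at least $\eta q/3$ plain vertices of $K$ are unique at $v$. By (S2), at least $\gamma q/2$ plain vertices of $K$ lie outside $N(v)$ and have an active color appearing in $N(v)$. All but $\Lambda dq$ of the resulting pairs are Kempe chains, which gives (F4).

Thus, $e(v,K)\le\eta q/2$ for every block $K$. The claim follows from (1) and the absence of (F6).

**Step 2: $d|U|\le C(D|U|+W)$ for an absolute constant $C$.**

All implicit constants in this step are absolute. Count the triples $(v,u,w)$ such that $v\in U$, the vertices $u\ne w$ are unique at $v$, and $uw$ is not an edge between two soft vertices. A poor vertex has $q-O(D)$ unique neighbors. By (S3), there are at least $(dq-O(Dq))|U|$ triples.

We now bound their number from above by discarding them in stages.

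1. By Step 1, the triples in which $u$ or $w$ is a block vertex number $O(Dq|U|+qW)$. In the others, $u$ and $w$ are soft and nonadjacent.

2. By the absence of (F3) at $v$, those with $|A(u)\setminus A(v)|\ge D/4$ number $O(Dq|U|)$. In the others, $u$ is needy.

3. By (1) applied to $u$, only $O(D)$ active colors fail to appear on a vertex unique at $u$. The triples in which $\sigma(w)$ is such a color number $O(Dq|U|)$.

In each remaining triple, let $u'$ be the only neighbor of $u$ with color $\sigma(w)$. Since $u'\ne w$ and $w$ is unique at $v$, the pair $(u,u')$ is a $v$-pair. Moreover, $(v,u,u')$ determines $w$.

4. By Step 1 applied to $u$, the triples in which $u'$ is a block vertex number $O(Dq|U|+qW)$.

5. By the absence of (F3) at $u$, those with $u'$ soft and $|A(u')\setminus A(u)|\ge D/4$ number $O(Dq|U|)$.

6. If $u'$ is rich in a remaining triple, then $|A(u')\cap A(u)\cap A(v)|\ge D/2$. By the absence of (F5), there are at most $q^{1.7}|U|$ such triples.

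7. If $u'$ is poor and $u$ is unique at $u'$, then $\{u,u'\}$ is a Kempe chain. By the absence of (F4), there are at most $q^{1.7}|U|$ such triples.

8. Otherwise, $u'\in U$ and $u$ is not unique at $u'$. Choosing $u'$, then $u$, and then $v$, we obtain $O(Dq|U|)$ triples by (1).

Since $q^{1.7}=o(Dq)$, the claim follows.

Put $\nu=\gamma^2/1000$ and $\delta=\nu/(12C)$. Then $6D|U|\le\nu W$. In particular, $Z=\emptyset$ implies $U=\emptyset$. Also, by Step 1, at most $\nu W$ edges join $U$ to block vertices outside $Z$.

**Step 3: bounding $|Z_0|$.**

Let $x\in Z_0$ have color $a$ and lie in the block $K$. As $x$ is not mobile and (F1) is absent, at least $(1-\eta-o(1))q$ vertices of $K$ have an outside neighbor of color $a$ that is poor, mobile, or in $Z$.

By (S1), a block therefore contains $O(d)$ vertices of $Z_0$. It also contains only $O(d)$ vertices that are not light. So the same estimate holds when we count only vertices of $K\setminus Z$.

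By (4) and the absence of (F2), the mobile outside vertices of color $a$ that are not big for $K$ have $o(q)$ neighbors in $K$ in total. By (3), a mobile vertex of color $a$ that is big for $K$ is the only block vertex of that color that is big for $K$.

*Assign* to $x$ all edges that join $K\setminus Z$ to a vertex of color $a$ in $(U\cup Z)\setminus K$. No edge is assigned twice, and at most $(1+\nu)W$ edges are assigned altogether. There are two cases.

- **Type 1:** no mobile vertex of color $a$ outside $K$ has at least $\eta q$ neighbors in $K$. Then at least $(1-3\eta)q$ edges are assigned to $x$.
- **Type 2:** such a vertex exists. It is light, so at least $(\gamma-\eta-o(1))q\ge\gamma q/2$ edges are assigned to $x$. None of them comes from a vertex of $Z$ that is big for $K$.

Let $n_1$ and $n_2$ count the vertices of the two types. Then $(1-3\eta)qn_1\le(1+\nu)W$.

For $z\in Z$, the number of edges at $z$ assigned to vertices of type 2 is at most the sum of $f_z$ over the mobile vertices of color $\sigma(z)$. By (4) and the absence of (F2), this is at most $q^{0.97}+O(q^{-0.1})\operatorname{wt}(z)$. Since $|Z|\le|Z_0|+2W/q$, we obtain
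$$\gamma qn_2/2\le(\nu+o(1))W+o(q)|Z_0|.$$
Adding the two bounds gives
$$(1-o(1))q|Z_0|\le\Big(\frac{1+\nu}{1-3\eta}+\frac{2\nu}\gamma+o(1)\Big)W\le(1+\gamma/10)W,$$
which proves the proposition. ∎

In a light system, $Z=Z_0$ and $\operatorname{wt}(Z)\le(1-\gamma)q|Z_0|$. This forces $Z=\emptyset$.

**Corollary 3.4.** *Every coloring of a light system is equivalent to one with the same locked classes in which every soft vertex is rich and every block vertex with an active color is mobile.*

## 4 Light Systems Have One Kempe Class

We now use Corollary 3.4 to prove the following theorem.

**Theorem 4.1.** *For fixed $\gamma,\Lambda$ and large $q$, any two $q$-colorings of a light $(q,\gamma,\Lambda)$-system are Kempe equivalent.*

Section 4.1 shows how to make two colorings share a color class. A shared class can be deleted together with its color, because a Kempe change with the other colors is the same in both graphs. We choose the classes so as to remove the soft vertices in Section 4.2 and the edges between blocks in Section 4.3.

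### 4.1 Prescribing a Color Class

A *transversal* is an independent set of block vertices that meets every block. When we apply Proposition 2.2, we ignore the edges inside blocks. Thus, any choice of $\Omega(q)$ plain vertices in each block contains a transversal.

**Lemma 4.2.** *Consider a coloring of a light system with at most $q^{0.75}-1$ locked colors, and an active color $b$. Let $T$ be an independent set that meets every block and is disjoint from the locked classes. Then some equivalent coloring has the same locked classes and has $T$ as its class of color $b$.*

*Proof.* We first remove the soft vertices from the class of $b$, and then move this class one block at a time. Whenever we apply Corollary 3.4, we lock $b$ as well. By a vertex of a block, we always mean one outside the originally locked classes.

If a soft vertex has color $b$, we make it rich and recolor it. After repeating this, the class of $b$ is a transversal.

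Suppose that $x$ has color $b$, that $x'$ is another vertex of its block with no outside neighbor of color $b$, and that $x$ or $x'$ is plain. We can then replace $x$ by $x'$ in the class. Indeed, we make $x'$ mobile, relocate it avoiding the colors of the outside neighbors of $x$, and swap the colors of $x$ and $x'$. The relocation is allowed because $\operatorname{wt}(x)+\operatorname{wt}(x')\le(1-\gamma/2)q$. These replacements are reversible, and we claim that they connect all transversals.

Let $S$ be a transversal whose vertices have weight at most $w\le(1-\gamma)q$. By averaging, every nonempty family of blocks contains a block that receives at most $w$ edges from the vertices of $S$ in the other blocks of the family. We can therefore order the blocks so that each block $K$ has a set $Y_K(S)$ of at least $q-w-o(q)$ plain vertices with no neighbor among the later vertices of $S$. Replacements in this order turn $S$ into any transversal contained in $\bigcup_KY_K(S)$.

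In particular, every transversal is connected to one made of plain vertices. For two such transversals $S,S'$, the sets $Y_K(S)\cap Y_K(S')$ have size $q-o(q)$ and contain a transversal. This proves the claim.

We now move the class of $b$ to the block vertices of $T$, and then give color $b$ to the soft vertices of $T$. ∎

### 4.2 Removing the Soft Vertices

The next lemma finds classes whose deletion lowers the degrees of the soft vertices below the number of remaining colors.

**Lemma 4.3.** *Let $H$ be a light system, and put $m=\lfloor q^{0.75}\rfloor$. There are disjoint independent sets $T_1,\dots,T_m$, each meeting every block, such that every soft vertex of $H-\bigcup_iT_i$ has degree less than $q-m$ in that graph.*

*Proof.* We choose random independent sets containing no two rivals, and then extend them. Let $H^+$ be obtained from $H$ by joining all pairs of rivals. This adds $O(q^{0.9})$ neighbors to each vertex, so $H^+$ has maximum degree at most $3q$.

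Let $v$ be soft with degree at least $q$ in $H$. We claim that $N(v)=N_H(v)$ contains $\Omega(dq)$ pairs that are nonadjacent in $H^+$.

**Case 1: $e(v,K)\ge B/2$ for some block $K$.** By (S2), there are at least $\gamma qB/2$ pairs with one vertex in $N(v)\cap K$ and one in $N(v)\setminus K$. Only $O(q^{1.9})$ of them are edges of $H^+$.

**Case 2: $e(v,K)<B/2$ for every block $K$.** Every block vertex in $N(v)$ is light, and so is nonadjacent in $H^+$ to at least $\gamma q/2$ vertices of $N(v)$. We may thus assume that $v$ has fewer than $d/4$ block neighbors. By (S3), $N(v)$ then contains at least $dq/5$ nonadjacent pairs of $H$. A soft vertex $u\in N(v)$ that has a rival has at least $B/2$ neighbors outside $N(v)$, and hence at least $B/3$ nonneighbors in $N(v)$. So every vertex of $N(v)$ keeps at least half of its nonneighbors in $N(v)$ when we pass to $H^+$. This proves the claim.

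Independently for each vertex and each index $i\le m$, *select* the vertex for $i$ with probability $1/q$. It is *kept* for $i$ if it is selected for $i$ and none of its neighbors in $H^+$ is.

For each pair from the claim, with probability $\Omega(q^{-2})$ both vertices are kept for $i$ and no other vertex of $N(v)$ is selected for $i$. These events are disjoint. So $v$ has two neighbors kept for $i$ with probability $\Omega(q^{-0.2})$, independently for different $i$. By Chernoff bounds, each instance of the following statements fails with negligible probability.

1. A soft vertex of degree at least $q$ has two kept neighbors for $\Omega(q^{0.55})$ indices.
2. A vertex is selected for at most $\log q$ indices.
3. At most $q^{0.51}$ neighbors of a soft vertex are selected for more than one index. The expected number is $O(q^{0.5})$.
4. The vertices outside a block $K$ that are selected for $i$ and are not big for $K$ send at most $q^{0.97}$ edges to $K$. The expected number is at most $\Lambda d$, and each summand is at most $B$.

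Each instance depends on polynomially many others, so by the local lemma all of them can hold at once.

Let $T_i^0$ consist of the vertices kept for $i$ and selected for no other index. These sets are disjoint and independent. A soft vertex of degree at least $q$ has at least two neighbors in each of at least $q^{0.54}$ of them.

At most one vertex of $T_i^0$ is big for any given block. By statement 4, a block missed by $T_i^0$ has at least $\gamma q-o(q)$ plain vertices with no neighbor in $T_i^0$. By Proposition 2.2, we can extend the sets one at a time to disjoint independent sets meeting all blocks. Finally, we add unused soft vertices to each set for as long as it remains independent. Call the resulting sets $T_i$.

Every remaining soft vertex has a neighbor in each $T_i$. If its original degree is less than $q$, we are done. Otherwise, its remaining degree is at most $q+\sqrt q-m-q^{0.54}<q-m$. ∎

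### 4.3 Separating the Blocks

*Proof of Theorem 4.1.* We make the two colorings share more and more classes, deleting each shared class. In what follows, $q'$ denotes the current number of colors, which is also the current order of each block.

**Stage 1: soft vertices.** Prescribe the classes $T_1,\dots,T_m$ of Lemma 4.3 in both colorings by Lemma 4.2, locking each class once it is in place. Delete these classes, and then delete the remaining soft vertices by Lemma 2.1(b). Only blocks remain.

**Stage 2: vertices of large weight.** Mark the vertices whose weight now exceeds $4\Lambda d/\gamma$. Each block contains at most $\gamma q/4$ marked vertices. Let $n(K)$ be the current number of marked vertices in $K$. We maintain the inequality
$$\operatorname{wt}(x)+n(K)\le q'-\gamma q/2\quad\text{for every remaining marked }x\in K,\tag{5}$$
which holds initially.

While a marked vertex remains, (5) gives $q'>\gamma q/2$. It also shows that the current graph is a light $(q',\gamma/2,\Lambda')$-system, for a constant $\Lambda'$ depending only on $\gamma$ and $\Lambda$. Choose a transversal $T$ with as many marked vertices as possible. Prescribe it in both colorings by Lemma 4.2, and delete it.

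For each marked $x\in K\setminus T$, either the vertex of $T\cap K$ is marked or $x$ has an outside neighbor in $T$. Otherwise, we could put $x$ into $T$. Thus, (5) is preserved. At the end of this stage, the blocks have some order $p\ge\gamma q/2$, and all weights are $O(d)$.

**Stage 3: the remaining edges between blocks.** Put $s_0=p$ and $s_{i+1}=\lceil s_i/2\rceil$, and let $I$ be the first index with $s_I\le2q^{0.1}$. Order each block uniformly at random, and let $V_i$ contain the first $s_i$ vertices of every block.

Any $t$ given vertices all lie in $V_i$ with probability at most $(s_i/p)^t$. The expected number $\mu$ of outside neighbors of a vertex in $V_i$ is $O(s_iq^{-0.2})$. The probability that it has at least $t$ such neighbors is at most $(e\mu/t)^t$, which is negligible for $t\ge10\mu+\log^2q$. By the local lemma, we can choose the orders so that every vertex has $O(s_i^{0.8})$ outside neighbors in each $V_i$, and at most $2\log^2q$ in $V_I$.

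By Proposition 2.2, each layer $V_i\setminus V_{i+1}$ can be partitioned into transversals. Next, choose $\lfloor s_I/(7\log^2q)\rfloor$ disjoint sets of size $\lceil6\log^2q\rceil$ in the part of each block that lies in $V_I$. Proposition 2.2 gives a set $R$ of representatives of all these sets with no edge between different blocks. It also partitions $V_I\setminus R$ into transversals.

Prescribe and delete all these transversals, layer by layer. At every moment, $q'\ge q^{0.09}$ and all weights are $O(q'^{\,0.8})$. So the current graph is a light system with constants independent of $q$, and Lemma 4.2 applies. We are left with $H[R]$, a disjoint union of cliques, all of whose colorings are equivalent. ∎

## 5 From Graphs to Clique Systems

We now return to the graphs of Theorem 1.1(a). We find their dense pieces in Section 5.1 and eliminate the large pieces in Section 5.2. Section 5.3 produces a light system, and Section 5.4 carries local Kempe changes over to the whole graph.

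We may assume that $\varepsilon\le1/2$. Fix
$$\xi=\varepsilon/10,\qquad M=\lceil4/\xi\rceil+1,\qquad\theta=\xi/(100M),\qquad\gamma=\theta/2.$$
Let $k$ be large in terms of $\varepsilon$, and put $d=k^{0.8}$, $r=(1-\varepsilon)\sqrt k$, and $\Delta=k+r$. Let $G$ have maximum degree at most $\Delta$. Asymptotic notation may now depend on $\varepsilon$.

### 5.1 The Pieces

Call a vertex *dense* if its neighborhood spans more than $(k^2-dk)/2$ edges.

**Lemma 5.1.** *There are disjoint vertex sets, called pieces, that cover all dense vertices and such that each piece $K$ has the following properties.*

(a) *It lies in a ball of radius two and has $k+O(d)$ vertices. It contains $O(dk)$ nonadjacent pairs, and $O(dk)$ edges leave it.*

(b) *Every vertex of $K$ has at most $3\theta k$ nonneighbors in $K$ and at most $3\theta k$ neighbors outside $K$.*

(c) *Every vertex outside $K$ has at most $(1-\gamma)k$ neighbors in $K$.*

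*Proof.* We build each piece around the neighborhood of a dense vertex. If $v$ is dense, then $|N(v)|\ge k-d$, the set $N(v)$ contains at most $dk$ nonadjacent pairs, and at most $2dk$ edges leave it.

Let $K(v)$ consist of the vertices with at least $(1-\theta)k$ neighbors in $N(v)$. The preceding counts give $|N(v)\setminus K(v)|=O(d)$ and $|K(v)\setminus N(v)|\le3d$. Properties (a)–(c) follow for $K(v)$.

Take a maximal set of dense vertices any two of which have fewer than $k/2$ common neighbors, and let their sets $K(v)$ be the pieces. They are disjoint, since a vertex in $K(v)\cap K(v')$ would give $|N(v)\cap N(v')|\ge2(1-\theta)k-\Delta>k/2$.

Let $v'$ be any dense vertex. For some chosen $v$, the set $X=N(v)\cap N(v')$ has at least $k/2$ vertices. Put $Y=N(v')\setminus N(v)$. Between $X$ and $Y$ there are at most $2dk$ edges and at most $dk$ nonadjacent pairs. Hence, $|Y|\le6d$ and $|X|\ge k-7d$, so $v'\in K(v)$. ∎

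Given a $k$-coloring $\alpha$ of $G$, the *cells* of a piece are its $k$ intersections with the color classes, some of which may be empty. We form a graph $H(\alpha)$ as follows. Identify each nonempty cell to one vertex, add one new vertex for each empty cell, and make the $k$ cells of each piece pairwise adjacent. The vertices in no piece are soft.

By Lemma 5.1, $H(\alpha)$ is a $(k,\gamma,\Lambda)$-system for a constant $\Lambda=\Lambda(\varepsilon)$. The coloring $\alpha$ induces a coloring of $H(\alpha)$. By Lemma 2.1(a), Kempe changes in $H(\alpha)$ give sequences of Kempe changes in $G$, at whose ends each piece has the same partition into cells.

### 5.2 Large Pieces

A piece is *large* if it has more than $k+(1+\xi)r$ vertices. Such a piece has enough nonadjacent pairs to be removed directly.

**Lemma 5.2.** *If $K$ is a large piece and the restrictions of $\alpha$ and $\beta$ to $G-K$ are equivalent, then $\alpha\sim\beta$.*

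*Proof.* We create monochromatic pairs in $K$ and identify them.

Let $\mu$ be the average number of nonneighbors in $K$ of a vertex of $K$. Then $\xi r/2\le\mu=O(d)$. Since $|K|>\Delta+1$, no vertex of $K$ has more neighbors outside $K$ than nonneighbors inside it. So at most $\mu|K|$ edges leave $K$.

Put $p=\lceil2\mu+r\rceil+1\le5\mu/\xi$. By Lemma 5.1(b), a maximal family $\mathcal M$ of disjoint nonadjacent pairs in $K$ has at least $\mu/(12\theta)>5p$ members.

Let $\Pi$ be any family of between $p$ and $2p$ disjoint nonadjacent pairs in $K$, and let $G/\Pi$ be obtained by identifying each pair. At least $|K|/2-4p$ vertices of $K$ lie in no pair and have at most $2\mu$ nonneighbors in $K$. Each of them has degree at most $\Delta-(p-2\mu)<k$ in $G/\Pi$. After they are deleted, every other vertex coming from $K$ has degree at most $|K|/2+4p+6\theta k<k$.

Greedy coloring and Lemma 2.1 now give two conclusions.

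- Every coloring of $G-K$ extends to a coloring of $G$ in which each pair of $\Pi$ is monochromatic.
- Two colorings of this kind are equivalent if their restrictions to $G-K$ are.

We next show that Kempe changes inside $K$ produce $p$ disjoint monochromatic pairs. Suppose that there are fewer. Then fewer than $3p$ vertices lie in cells of size at least two. Call a color *popular* if at least $k/2$ vertices of $K$ have a neighbor of that color outside $K$. There are at most $3\mu\le2p$ popular colors. So some pair $\{u,w\}\in\mathcal M$ consists of two singleton cells such that the color of $w$ is not popular.

As $|K|-k/2-3p-6\theta k>2$, there is another singleton cell $\{y\}$ with two properties: $y$ has no neighbor outside $K$ with the color of $w$, and neither $u$ nor $w$ has a neighbor outside $K$ with the color of $y$. Swap the colors of $w$ and $y$, and then give $u$ the new color of $w$. This creates one more monochromatic pair.

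We may thus assume that $\alpha$ and $\beta$ have families $\Pi_\alpha$ and $\Pi_\beta$ of $p$ disjoint monochromatic pairs. Choose a family $\Pi\subseteq\mathcal M$ of $p$ pairs avoiding all their vertices. By the two conclusions above, $\alpha$ is equivalent to a coloring that agrees with it outside $K$ and makes each pair of $\Pi_\alpha\cup\Pi$ monochromatic. The same holds for $\beta$ and $\Pi_\beta\cup\Pi$. Applying the second conclusion to $\Pi$ finishes the proof. ∎

### 5.3 Tidy Colorings

For the rest of Section 5, assume that no piece is large.

For $z\in K$, put $s(z)=k-e(z,K)$. Then $z$ has at most $r+s(z)$ neighbors outside $K$. Call $z$ *full* if $s(z)\le\xi r$, and *loose* otherwise. The *excess* of a coloring on a set is the size of the set minus the number of colors used on it.

**Definition 5.3.** A coloring is *tidy on $K$* if its excess on the full vertices of $K$ is at most $(1+2\xi)r$ and each cell of $K$ contains at most $M$ loose vertices. It is *tidy* if it is tidy on every piece.

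Suppose that the bound on the excess holds. Then two cells, each with at most $M$ loose vertices, together send at most
$$\big((1+2\xi)r+2\big)(1+\xi)r+6M\theta k\le(1-\varepsilon)k\tag{6}$$
edges out of $K$. This is where we use the factor $1-\varepsilon$ in $r$. In particular, $H(\alpha)$ is light whenever $\alpha$ is tidy.

Call a color *suitable* for a loose vertex $z\in K$ if its cell contains no neighbor of $z$ and fewer than $M$ loose vertices. At least $s(z)$ cells contain no neighbor of $z$. If the excess on $K$ is at most $2r$, then at most $2r/(M-1)\le\xi r/2$ cells have size at least $M$, so at least $s(z)/2$ colors are suitable. If the excess is greater than $2r$, then at least $r/2$ cells are empty. In either case, at least three colors are suitable.

**Lemma 5.4.** *Every $k$-coloring of $G$ is equivalent to a tidy one.*

*Proof.* We choose an extremal coloring and compare its weights with Proposition 3.3. In the given Kempe class, choose $\alpha$ with the largest total number of nonempty cells. Subject to this, minimize the sum over all cells of the square of the number of loose vertices in the cell.

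Apply Proposition 3.3 to $H(\alpha)$ with no locked colors. The resulting coloring has the same cells, so it is still extremal. We consider the pieces $K$ in three cases.

**Case 1: the excess $h$ on $K$ is greater than $(1+2\xi)r$.** The number of empty cells is $k-|K|+h\ge\xi h/2$.

Every empty cell lies in $Z_0$. Otherwise, take a vertex $z$ in a cell of $K$ of size at least two. We could relocate the empty cell, avoiding the colors of the neighbors of $z$ outside $K$, and then move $z$ into it. This would increase the number of nonempty cells.

The cells that are not light have size at least two, so they contain at most $2h$ vertices. Their total weight is at most $6\theta kh$, which is at most $k/2$ times the number of empty cells. The empty cells themselves have weight zero.

**Case 2: the excess on $K$ is at most $(1+2\xi)r$, but some cell has more than $M$ loose vertices.** Among the loose vertices in such cells, choose $z$ with $s(z)$ maximum. At least $s(z)/2$ cells have a color suitable for $z$, and each has weight at most $(1-\varepsilon)k$ by (6).

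All these cells lie in $Z_0$. Otherwise, we could relocate one of them, avoiding the at most $3\theta k$ colors of the neighbors of $z$ outside $K$, and move $z$ into it. This would lower the sum of squares without lowering the number of nonempty cells.

By (6), every cell that is not light has more than $M$ loose vertices. These cells contain at most $4r$ vertices, so their total weight is at most $4r(r+s(z))=o(k)\,s(z)$. This is $o(k)$ for each cell with a suitable color.

**Case 3: neither of the above holds.** Then the coloring is tidy on $K$, and all cells of $K$ are light.

In Cases 1 and 2, distribute the weight of the cells that are not light evenly over the indicated members of $Z_0$. Each member of $Z_0$ then carries at most $(1-\gamma)k$, including its own weight. Hence, $\operatorname{wt}(Z)\le(1-\gamma)k|Z_0|$, and Proposition 3.3 gives $Z_0=\emptyset$. So only Case 3 occurs. ∎

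### 5.4 Changing the Cells

A *two-color step* recolors two color classes, possibly empty, with their own two colors. Such steps generate Kempe equivalence and include all transpositions of color names. We first show that a sequence of steps inside a piece can be kept tidy.

**Lemma 5.5.** *Two equivalent tidy colorings $\alpha,\beta$ of $G[K]$ are joined by two-color steps through tidy colorings of $G[K]$.*

*Proof.* We treat the set $L$ of full vertices first and the loose vertices afterward.

**The full vertices.** We regard colorings of $G[L]$ as partitions into at most $k$ independent sets. Put $t=\lceil|L|-(1+2\xi)r\rceil$. Then $t\le k-2$, because $K$ is not large. Call a partition *good* if it has between $t$ and $k$ classes. We claim that $\alpha|_L$ and $\beta|_L$ are joined through good partitions.

For a partition $\tau$ and a set $X\subseteq L$, let $\tau_X$ be obtained by making every vertex of $X$ a singleton class. Adding one vertex to $X$ increases the number of classes by zero or one. It is a step whenever the result has at most $k$ classes.

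Any two good partitions $\tau_X,\tau_Y$ are joined through good partitions. To see this, remove a vertex of $X\setminus Y$ from $X$ whenever that leaves at least $t$ classes. Otherwise, if $X\ne Y$, the set $Y\setminus X$ is nonempty, and we add one of its vertices to $X$. An addition occurs only when there are exactly $t$ classes or $X\subseteq Y$, so the number of classes never exceeds $k$.

Now let $\tau\to\tau'$ be a step between arbitrary colorings of $G[L]$. For every $X$, the numbers of classes of $\tau_X$ and $\tau'_X$ differ by at most one. Enlarge $X$ from the empty set, one vertex at a time, until both numbers are at least $t$. Then either $X=\emptyset$ or both numbers are at most $t+1$. In both cases, $\tau_X$ and $\tau'_X$ are good and differ by a step. Applying this to a Kempe sequence from $\alpha|_L$ to $\beta|_L$, which exists by Lemma 2.1(a), proves the claim.

**The loose vertices.** Before each step on $L$ with colors $a,b$, move the loose vertices of these colors, one at a time, to suitable colors outside $\{a,b\}$. Then perform the step. All resulting colorings are tidy, and we reach one that agrees with $\beta$ on $L$.

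Finally, consider each color $a$ in turn. Move every loose vertex $z$ of color $a$ with $\beta(z)\ne a$ to another suitable color. Then give color $a$ to every loose vertex $z$ with $\beta(z)=a$. These recolorings are proper and tidy, and they never move a vertex that agrees with $\beta$. They end at $\beta$. ∎

It remains to carry out these steps in the whole graph.

**Lemma 5.6.** *Let $\alpha$ be a tidy coloring of $G$, and let $\tau$ be obtained from $\alpha|_K$ by a two-color step in $G[K]$. Then $\alpha$ is equivalent to a coloring that partitions $K$ as $\tau$ does and every other piece as $\alpha$ does.*

*Proof.* We remove the two colors from the outside neighbors of the two cells. Let the step use colors $a,b$, and let $x_a,x_b$ be the corresponding cells of $K$, viewed as vertices of the light system $H(\alpha)$.

By (6), every other block has at least $\varepsilon k-o(k)$ plain vertices adjacent to neither $x_a$ nor $x_b$. By Proposition 2.2, there are disjoint transversals $T_a\ni x_a$ and $T_b\ni x_b$ whose other vertices are all of this kind.

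By Lemma 4.2, we can make $T_a$ the class of $a$, lock $a$, and make $T_b$ the class of $b$. Now no vertex of the two cells has a neighbor outside $K$ with color $a$ or $b$. So the recoloring of these two cells is a two-color step of $G$. ∎

## 6 Proof of Theorem 1.1

We give the reduction for part (b) in Section 6.1 and assemble both parts in Section 6.2.

### 6.1 Lowering the Maximum Degree

Fix $k\ge3$ and put $\rho=\lceil\sqrt k\,\rceil$. We use the gadget of Emden-Weinert, Hougardy, and Kreuter [6], which Molloy and Reed [13] call a reducer.

To *expand* a vertex $v$, replace it by an independent set $S$ of size $\rho+1$ that is completely joined to a new clique $Q$ of order $k-1$. Distribute the former edges of $v$ as evenly as possible among the vertices of $S$. In every $k$-coloring of the new graph, $S$ is monochromatic. Giving its color to $v$ defines the *projection* of the coloring. Every $k$-coloring of the old graph is a projection.

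**Lemma 6.1.** *Two $k$-colorings of the expanded graph are equivalent if and only if their projections are.*

*Proof.* We compare the Kempe chains for two colors $a,b$. If $S$ has one of these colors, then $S$ and the vertex of $Q$ with the other color lie in one chain. In that case, the chains of the two graphs correspond bijectively. Otherwise, the chains are the same except for one additional chain, which is an edge of $Q$.

Thus, sequences of Kempe changes can be both projected and lifted. Two colorings with the same projection differ by a permutation of the colors on $Q$, and swaps on edges of $Q$ realize every such permutation. ∎

### 6.2 The Main Result

*Proof of Theorem 1.1.*

(a) The local condition is necessary by Lemma 2.1(a). We prove that it is sufficient by induction on the order of $G$. The condition passes to induced subgraphs, again by Lemma 2.1(a). If $G$ has a large piece, we finish by induction and Lemma 5.2.

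Otherwise, by Lemma 5.4, we may replace the two colorings by equivalent tidy colorings $\alpha$ and $\beta$. Each piece lies in a ball of radius two, so their restrictions to each piece are equivalent. Applying Lemmas 5.5 and 5.6 to one piece at a time, we change $\alpha$ until it partitions every piece as $\beta$ does. The two colorings are then induced by colorings of the same light system $H(\beta)$. They are equivalent by Theorem 4.1 and Lemma 2.1(a).

For fixed $k$, each ball of radius two has bounded order. Exhaustive search decides equivalence on it in constant time, which gives the linear-time algorithm.

(b) The unrestricted problem is PSPACE-complete for every fixed $k\ge3$ [4]. Given an instance, we repeatedly expand a vertex of degree $g\ge k+\rho$ and extend the two colorings. By Lemma 6.1, the answer does not change.

The vertices of $Q$ have degree $k-1+\rho$, and the other old vertices keep their degrees. The vertices of $S$ have degree at most $k-1+\lceil g/(\rho+1)\rceil$. Since $\rho^2\ge k$, we have $g\rho\ge k(\rho+1)$, that is, $g/(\rho+1)\le g-k$. So their degree is at most $g-1$. It is also at most $g/2$ when $g\ge6k$.

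An original vertex of degree $g$ therefore causes $O(\log g+k)$ rounds of expansions, with branching factor $\rho+1$. For fixed $k$, the construction takes polynomial time. The final graph has maximum degree at most $k-1+\rho$. ∎

### 6.3 Concluding Remarks

Theorem 1.1 determines the threshold up to an error of $o(\sqrt k)$, but it does not determine it exactly. Our counting argument needs the weights to stay below $k$ by a constant factor. It is natural to ask whether, for large $k$, Kempe Reachability is solvable in polynomial time for every maximum degree below $k-1+\lceil\sqrt k\,\rceil$, as $k$-colorability is. Part (a) also says nothing about small $k$. The first case not decided by part (b) or by the results in [3, 8] is that of five colors and maximum degree six.

For claw-free graphs and large $k$, the problem is solvable in linear time up to degree $k+(1-o(1))\sqrt k$ by Theorem 1.1(a), and it is PSPACE-complete at degree $2k-2$ by [10]. The gadget of Section 6.1 is not available in that class, so its threshold may be considerably higher.
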